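\documentclass{amsart}

\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypothesis}{Clique Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ALG}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Follow}{\mathrm{Follow}}

\begin{document}

\title{Binary Search in Graphs with Distance-Dependent Costs:\\ Tight Approximation Bounds}
\author{Claude}
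\date{Autonomous unpublished manuscript}

\begin{abstract}
A target vertex is hidden in a known undirected graph on $n$ vertices. Querying any other vertex reveals an edge on a shortest path to the target, at a cost that is a non-decreasing function of the distance to the target. Leng and Kempe introduced such costs for paths and trees. They asked for non-trivial approximation or hardness results on general graphs, where none were known even for unit costs. We answer both questions, with matching upper and lower bounds for unweighted graphs.

First, we show that every unweighted graph can be searched efficiently with $O(\log^2 n)$ queries, none of which is farther from the target than the first one. This gives a single algorithm that is an $O(\log^2 n)$-approximation for all monotone cost functions at once.

We then show that, under a randomized form of $\mathrm{FPT}\neq\mathrm{W}[1]$, no polynomial-time algorithm is an $o(\log^2 n)$-approximation, even for one fixed cost function. For unit costs and polynomial costs, the best achievable ratio is $\Theta(\log n)$. Indeed, an efficient algorithm can be forced to make $(1-\epsilon)\log_2 n$ queries on graphs where a constant number suffices. Thus the classical median algorithm, which makes at most $\log_2 n$ incorrect queries on every graph, is optimal among efficient algorithms up to lower-order terms even on these graphs.
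\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Binary Search does not need a linear order. Emamjomeh-Zadeh, Kempe, and Singhal \cite{EKS} showed that if each query to a vertex of an undirected graph returns an edge leading toward a hidden target, then the target can be identified with $\log_2 n$ queries: it suffices to keep querying a median of the remaining candidates. This result underlies a general approach to interactive learning \cite{EK}. There, the vertices are rankings, clusterings or classifiers, a query is a proposal shown to a user, and the answer is a local correction.

In such applications, a poor proposal does more harm than a nearly correct one. Leng and Kempe \cite{LK} therefore proposed charging each query according to its distance from the target. They gave exact and approximate algorithms for paths and trees, and observed that the median algorithm can fail badly under such costs. For general graphs, they posed two questions \cite[Section 7]{LK}. Are there non-trivial approximation guarantees or hardness results for interesting classes of cost functions? And for unit costs, can the trivial ratio $O(\log n)$ of the median algorithm be improved, or shown to be hard to improve? We settle both questions.

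\subsection{The Basic Setup}

The algorithm is given a connected undirected graph $G$ with $n\ge 2$ vertices and shortest-path metric $d$. Unless stated otherwise, $G$ is unweighted. An adversary picks a target $t$. Querying $t$ is free and ends the search. Querying $q\neq t$ returns the first edge of some shortest path from $q$ to $t$, and costs $h(d(q,t))$. The function $h$ is non-negative and non-decreasing, and the algorithm does not see the costs it incurs. We compare its worst-case total cost with the smallest worst-case cost $\OPT$ achievable on the same graph. Details are in Section~\ref{s:prelims}. All logarithms are base 2.

Our lower bounds are conditional. For unit costs, an optimal strategy can be found in quasi-polynomial time \cite{EKS}, so NP-hardness is not to be expected. We use the following randomized, fixed-exponent form of $\mathrm{FPT}\neq\mathrm{W}[1]$.

\begin{hypothesis}
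For every $c$ there is a $\kappa$ such that no bounded-error randomized algorithm decides in time $O(N^c)$ whether an $N$-vertex graph has a clique of size $\kappa$.
\end{hypothesis}

By the standard reduction \cite{CHKX}, this follows from the randomized Exponential Time Hypothesis (ETH).

\subsection{Results for Arbitrary Monotone Costs}

When $h$ is arbitrary, a single query that is slightly too far from the target can cost more than an entire optimal search. Walking along the returned edges avoids this risk, but may take linearly many queries. In Section~\ref{s:algorithm}, we show that the risk can be avoided with few queries.

\begin{theorem}\label{t:algorithm}
Let $G$ have positive integer edge lengths and diameter $D$, and let $q_0$ be any vertex. There is a deterministic algorithm, with running time polynomial in $n$ and $D$, which finds the target $t$ using $O(\log n\cdot\log (2D))$ queries, each of which satisfies $d(q,t)\le d(q_0,t)$.

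When $q_0$ is a center of $G$, this algorithm is an $O(\log n\cdot\log(2D))$-approximation for every non-decreasing cost function. On unweighted graphs, it is thus an $O(\log^2 n)$-approximation.
\end{theorem}

The algorithm does not need to know $h$. It replaces the sum of distances that defines the median by a sum of exponentials. The minimum of this potential halves with every query, and a small potential certifies that the minimizer is no farther from any candidate than $q_0$ is.

The analysis compares the whole search with just the first query of the optimum. Nevertheless, we prove in Section~\ref{s:general} that the resulting ratio is best possible.

\begin{theorem}\label{t:general}
Assume the Clique Hypothesis. For the cost function $h^*(x)=(\lceil\log x\rceil !)^2$, no polynomial-time algorithm is an $o(\log^2 n)$-approximation on unweighted graphs.
\end{theorem}

\subsection{Results for Unit and Polynomial Costs}

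For unit costs, the question is whether an efficient algorithm can take advantage of a graph that is much easier to search than a path. In Section~\ref{s:unit}, we show that it cannot even improve the leading constant of the median algorithm.

\begin{theorem}\label{t:unit}
Assume the Clique Hypothesis, and let $h\equiv 1$. For all $c,\epsilon>0$, there is a constant $K$ with the following properties.
\begin{enumerate}
\item Every search algorithm with running time $O(n^c)$ can be forced to make at least $(1-\epsilon)\log n$ queries on infinitely many unweighted graphs with $\OPT\le K$.
\item No algorithm with running time $O(n^c)$ distinguishes, for all large $n$, unweighted graphs with $\OPT\le K$ from those with $\OPT\ge(1-\epsilon)\log n$.
\end{enumerate}
\end{theorem}

The same construction handles the polynomial costs studied in \cite{LK}. Call $h$ \emph{doubling} if $h(1)>0$ and there is a constant $\Lambda$ with $h(2x)\le\Lambda h(x)$ for all $x\ge1$. Every non-decreasing polynomial with $h(1)>0$ is doubling, including $h\equiv1$.

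\begin{theorem}\label{t:doubling}
Fix a doubling cost function. The median algorithm is an $O(\log n)$-approximation. Under the Clique Hypothesis, no polynomial-time algorithm is an $o(\log n)$-approximation on unweighted graphs.
\end{theorem}

For unit costs, the $o(\log n)$ cannot be replaced by $\epsilon\log n$ for a fixed $\epsilon>0$. That ratio is achieved in time $n^{O(1/\epsilon)}$ by searching exhaustively for a strategy of cost at most $1/\epsilon$, and using the median algorithm if there is none. Notice also that $h^*(x)=x^{\Theta(\log\log x)}$, so the second logarithmic factor already appears at barely superpolynomial growth.

\subsection{Related Work}\label{s:related}

Closest to our work is that of Leng and Kempe \cite{LK}. On paths, they obtained a 4-approximation for symmetric monotone costs and an exact algorithm for polynomial costs of bounded degree. On trees, they obtained a PTAS for the latter class. Szyfelbein \cite{Szy} subsequently gave a 2-approximation for all monotone costs on trees. The results for general graphs in \cite{Szy} concern a different kind of query, which returns the component of $G-q$ containing the target.

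On trees, unit costs can be optimized in linear time \cite{OP,Sch}. For costs that depend only on the queried vertex, see \cite{DKUZ}. On general graphs, \cite{EKS} proved that exact optimization for unit costs needs quasi-polynomial time under the ETH. Later work in this model studied erroneous answers, multiple targets and approximate medians \cite{DMS,DLU,DTUW}. We know of no earlier inapproximability result for unit costs, and of no earlier polylogarithmic approximation for arbitrary monotone costs on general graphs.

Our halving argument adapts the analysis of the median in \cite{EKS}. Using a sum of exponentials to control a maximum is standard; see, e.g., \cite{PST}. Reductions from Set Cover to decision tree problems are also classical \cite{LN}, and the hardness of decision trees with precedence constraints has been studied in \cite{SD}. In those problems, the reduction is free to choose the available tests. In ours, the tests are dictated by a shortest-path metric, and every auxiliary vertex is both a possible query and a possible target.

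Our reductions start from Set Cover instances with constant optimum. Following \cite{KLM,Lin19}, Guruswami and Ren \cite{GR} and Lin and Zheng \cite{LZ} showed that parameterized Set Cover is hard to approximate within about $\log n/\log\log n$. Tight bounds for search require a version without the $\log\log n$ loss, so Appendix~\ref{s:cover} contains a self-contained proof of the version we use.

\section{Preliminaries}\label{s:prelims}

We write $\NN$ for the non-negative integers. The \emph{radius} of $G$ is $\rad(G)=\min_q\max_v d(q,v)$, and a vertex attaining the minimum is a \emph{center}.

\subsection{The Query Model}

An edge $(q,q')$ of length $w$ is a \emph{valid answer} at $q$ for a vertex $v$ if $d(q,v)=w+d(q',v)$. When several answers are valid for the target, the adversary chooses among them. The \emph{feasible set} consists of the vertices for which all answers so far have been valid.

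As in \cite{LK}, search algorithms are deterministic. The cost of an algorithm is the maximum, over targets $t$ and valid answers, of the sum of $h(d(q,t))$ over its queries $q\ne t$. In our lower bounds, the running time refers to the time for computing each query, so the algorithm need not write down a decision tree.

Whatever the first query is, some target is at distance at least $\rad(G)$ from it. Hence
\begin{equation}\label{e:radius}
\OPT\ge h(\rad(G)).
\end{equation}
The \emph{median algorithm} always queries a vertex minimizing the sum of distances to the feasible set. Each answer at least halves the feasible set \cite{EKS}, so it makes at most $\log n$ incorrect queries.

\subsection{A Source of Hardness: Set Cover}

A \emph{set system} $(U,\FF)$ is a non-empty finite set $U$ with a family $\FF$ of subsets, possibly with repetitions. We write $\cov(U,\FF)$ for the least number of members of $\FF$ that cover $U$, and set it to $\infty$ if there is no cover. The following is proved in Appendix~\ref{s:cover}.

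\begin{lemma}\label{l:cover}
Assume the Clique Hypothesis. For all $c,\delta>0$, there is a constant $k$ such that no algorithm solves the following problem in time $O(2^{cm})$: given an integer $m\ge k$ and a set system with $|U|,|\FF|\le 2^{\delta m}$, distinguish $\cov(U,\FF)\le k$ from $\cov(U,\FF)>m$.
\end{lemma}

\section{An Approximation Guarantee for Arbitrary Monotone Costs}\label{s:algorithm}

Here, we prove Theorem~\ref{t:algorithm}. For a base $\beta>1$ and a set $X$ of vertices, define
\[
\Phi_X(x)=\sum_{v\in X}\beta^{\,d(x,v)-d(q_0,v)} .
\]

\begin{lemma}\label{l:halving}
Let $q$ minimize $\Phi_X$ over all vertices of $G$. Let $(q,q')$ be an edge, and let $X'\subseteq X$ consist of the vertices for which this edge is a valid answer. Then $\Phi_{X'}(q')\le\Phi_X(q)/2$.
\end{lemma}

\begin{proof}
Let $w$ be the length of the edge, $a=\Phi_{X'}(q)$, and $b=\Phi_{X\setminus X'}(q)$. Moving from $q$ to $q'$ decreases distances to $X'$ by exactly $w$, and increases other distances by at most $w$. By the minimality of $q$,
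\[
a+b\;\le\;\Phi_X(q')\;\le\; a\beta^{-w}+b\beta^{w}.
\]
This rearranges to $a\beta^{-w}(\beta^w-1)\le b(\beta^w-1)$, so $a\beta^{-w}\le b$. Therefore,
\[
\Phi_{X'}(q')=a\beta^{-w}\le\min(a,b)\le(a+b)/2. \qedhere
\]
\end{proof}

The algorithm first queries $q_0$. It then runs phases $s=1,2,4,\dots$ until it queries the target. Phase $s$ is as follows.
\begin{enumerate}
\item Let $\beta$ be the smallest positive integer multiple of $1/s$ with $\beta^s\ge n$.
\item Repeat $\lceil 2\log(3n)\rceil$ times: query a minimizer of $\Phi_X$, where $X$ is the current feasible set.
\end{enumerate}
Since $\beta\le n^{1/s}+1/s\le n^{1/s}(1+1/s)$, we have $n\le\beta^s\le 3n$.

We claim that at the start of phase $s$,
\begin{equation}\label{e:slack}
\text{some vertex $x$ satisfies } d(x,v)\le d(q_0,v)-s\text{ for all } v\in X .
\end{equation}
For $s=1$, take the neighbor of $q_0$ given by the first answer. Now suppose that \eqref{e:slack} holds for $s$. At the start of the phase, $\min_x\Phi_X(x)\le n\beta^{-s}\le1$. By Lemma~\ref{l:halving}, each incorrect query at least halves this minimum. If the phase is completed, then some $x$ has $\Phi_X(x)\le(3n)^{-2}\le\beta^{-2s}$. Every term of the sum is then at most $\beta^{-2s}$, which is \eqref{e:slack} for $2s$.

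The target always lies in $X$. Every query $q$ made in a phase therefore satisfies
\[
\beta^{\,d(q,t)-d(q_0,t)}\le\Phi_X(q)\le1,
\]
that is, $d(q,t)\le d(q_0,t)$. Applying \eqref{e:slack} to $v=t$ shows that phase $s$ starts only if $s\le d(q_0,t)\le D$. The number of queries is thus at most $1+\lceil2\log(3n)\rceil(1+\lfloor\log D\rfloor)$. The base $\beta$ is rational and the exponents are integers in $[-D,D]$, so all potentials can be computed exactly in time polynomial in $n$ and $D$.

If $q_0$ is a center, then each query costs at most $h(\rad(G))$, which is at most $\OPT$ by \eqref{e:radius}. This proves Theorem~\ref{t:algorithm}.

\begin{remark}
The guarantee holds separately for each target. It therefore gives the same ratio for the expected cost under a known distribution, and when each target has its own monotone cost function. In both cases, choose $q_0$ to minimize the (expected or worst-case) cost of the first query.
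\end{remark}

\section{A Framework for Hard Instances}\label{s:framework}

In encoding Set Cover as a search problem, there are two conflicting requirements.
\begin{enumerate}
\item The diameter must be large, because walking along the answers finds the target with at most $D$ incorrect queries. This calls for long edges.
\item When a small cover exists, every vertex must be found with a constant number of queries. Subdividing a long edge creates a long path, which takes more queries than that to search.
\end{enumerate}
We resolve the conflict with a substitute for subdivision, and then describe a class of graphs used in both lower bounds.

\subsection{Wires}

\begin{lemma}\label{l:wire}
For every $\ell\ge2$, one can construct in time polynomial in $\ell$ an unweighted graph with $O(\ell^3)$ vertices and three distinguished \emph{corners}, such that:
\begin{enumerate}
\item The corners have pairwise distance $\ell$, and every vertex is within distance $\ell$ of each corner.
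\item If the target is not a corner, then any valid answers at the three corners determine it.
\end{enumerate}
\end{lemma}

\begin{proof}
Take indices modulo 3. Consider all pairs $(\xi,\lambda)\in\NN^3\times\ZZ_\ell^3$ with
\[
\xi_1+\xi_2+\xi_3=\ell,\qquad \xi_i\equiv\lambda_{i-1}-\lambda_{i+1}\pmod\ell\quad\text{for all } i .
\]
For each $i$ with $\xi_{i-1}>0$, join $(\xi,\lambda)$ to the pair obtained by increasing $\lambda_i$ and $\xi_{i+1}$ by one and decreasing $\xi_{i-1}$ by one. This operation preserves the constraints. Observe that an edge that changes $\xi_i$ does not change $\lambda_i$. Finally, for each $i$, merge all pairs with $\xi_i=\ell$ into a single vertex, corner $i$.

Each edge changes $\xi_i$ by at most one. Whenever $\xi_i<\ell$, some edge moves a unit to $\xi_i$ from another coordinate. The distance from corner $i$ to $(\xi,\lambda)$ is therefore $\ell-\xi_i$, proving the first claim.

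Now let $t$ be a non-corner. Along a shortest path from corner $i$ to $t$, the coordinate $\xi_i$ decreases at every step. The internal vertices have $0<\xi_i<\ell$, so they are not corners. Hence $\lambda_i$ is constant from the second vertex on, and the answer at corner $i$ reveals the coordinate $\lambda_i$ of $t$. The three answers determine $\lambda$, and thus $\xi$ modulo $\ell$. Since $0\le \xi_i<\ell$ for all $i$, they determine $t$.
\end{proof}

We call this graph a \emph{wire} of length $\ell$, and designate two of its corners as its \emph{ends}. A wire of length 1 is a single edge.

\subsection{Probe Systems}

\begin{definition}[Probe System]
A \emph{probe system} consists of a non-empty set $Y$ of \emph{sites} and a collection of disjoint rooted trees, called \emph{probes}. Two of the probes are called \emph{plain}; their roots are $z_1$ and $z_2$.

Each site $y$ has one or more \emph{attachments} $(x,o)$ in each probe $P$, where $x\in P$ and $o\in\NN$ is the \emph{offset}. Distinct attachments $(x,o),(x',o')$ of $y$ in $P$ must satisfy
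\begin{equation}\label{e:irredundant}
o<d_P(x,x')+o',
\end{equation}
where $d_P$ is the distance in $P$. For $x\in P$, let $g_y(x)$ be the minimum of $d_P(x,x')+o'$ over the attachments $(x',o')$ of $y$ in $P$.

The probe $P$ \emph{exposes} $y$ if the only attachment of $y$ in $P$ is at the root, and its offset is smaller than both $g_y(z_1)$ and $g_y(z_2)$.
\end{definition}

Given a probe system, an integer $W$ larger than all values $g_y(x)$, and an integer $R\ge4W$, we define a weighted graph $H$. It contains the sites, the probes with edges of length 1, and the following \emph{long} edges:
\begin{itemize}
\item for each attachment $(x,o)$ of a site $y$, an \emph{attachment edge} $(x,y)$ of length $W+o$;
\item for $i=1,2$ and each probe vertex $x$ outside the probe of $z_i$, a \emph{hub edge} $(z_i,x)$ of length $W$ (with only one copy of $(z_1,z_2)$);
\item for each site $y$, an edge of length $R$ from $y$ to a new vertex $t_y$.
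\end{itemize}
The unweighted graph $G$ is obtained by replacing each edge of $H$ by a wire of the same length with the same ends. This preserves distances between vertices of $H$. The wire from $y$ to $t_y$, including its ends, is the \emph{tail} of $y$.

\begin{lemma}\label{l:distances}
The graph $G$ has the following properties.
\begin{enumerate}[(a)]
\item $d(x,y)=W+g_y(x)$ for every probe vertex $x$ and site $y$.
\item Vertices of different probes have distance at least $W$. Different sites have distance at least $2W$.
\item Every shortest path between two vertices of the same wire stays in that wire.
\item Every vertex outside the tails is within distance $4W$ of every root. The diameter is at most $3R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Long edges have length at least $W$, and no two sites are adjacent in $H$. This gives (b). A path in $H$ from $x$ to $y$ with only one long edge stays in the probe of $x$ until its last edge. The shortest such path has length $W+g_y(x)<2W$, and all other paths have length at least $2W$. This gives (a).

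Every edge of $H$ is the unique shortest path between its ends. For attachment edges, this follows from the preceding argument and \eqref{e:irredundant}. Any alternative to a hub edge contains a long edge and at least one more edge. For the remaining edges, the claim is clear. A simple path in $G$ that leaves a wire and returns must do so through its two ends, so it can be shortened. This gives (c).

For (d), each probe vertex has a hub edge to some $z_i$, and each root is equal or adjacent to $z_i$ in $H$. So each root is within distance $2W$ of all probe vertices. Every wire other than a tail has length less than $2W$ and a probe vertex as an end, which gives the first claim. Together with (a), it shows that every vertex is within distance $2W+R\le 3R/2$ of $z_1$.
\end{proof}

\subsection{Searching from Exposing Probes}

\begin{lemma}\label{l:follow}
For every root $q$, there is a procedure $\Follow(q)$ that makes at most five queries, each within distance $\max(d(q,t),R)$ of the target, such that the following hold.
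\begin{enumerate}[(a)]
\item If $t$ lies in the tail of $y$ and the probe of $q$ exposes $y$, then $\Follow(q)$ finds $t$.
\item Let $Q$ be a set of roots that contains $z_1,z_2$ and whose probes together expose all sites. Then for every target $t$, there is a $q\in Q$ such that $\Follow(q)$ finds $t$ whatever valid answers it receives.
\end{enumerate}
\end{lemma}

\begin{proof}
The procedure queries $u_0=q$, and then does the following for $j=1,2$, stopping if it queries $t$. The answer at $u_{j-1}$ is an edge of some wire $e_j$. Query the other end $u_j$ of $e_j$. If the answer at $u_j$ also lies in $e_j$, query the third corner of $e_j$, and then the vertex determined by Lemma~\ref{l:wire}.

If $t\in e_j$, then by Lemma~\ref{l:distances}(c) the answers at the corners of $e_j$ lie in $e_j$ and are valid there. So $t$ is found, using queries within distance $R$ of it. (For a wire of length 1, we simply have $t=u_j$.) If $t\notin e_j$, then $u_j$ lies on a shortest path from $u_{j-1}$ to $t$. The answer at $u_j$ then cannot lie in $e_j$, since a shortest path starting with it would return to $u_{j-1}$. This proves the bounds on the number of queries and on their distances. It also shows that $\Follow(q)$ finds $t$ whenever
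\begin{equation}\label{e:twowires}
\text{every shortest path from $q$ to $t$ uses edges of at most two wires.}
\end{equation}

In (a), every path from $q$ to $t$ passes through $y$, and $(q,y)$ is an edge of $H$. So \eqref{e:twowires} follows from Lemma~\ref{l:distances}(c).

For (b), targets in tails are handled by (a). If $t$ lies in a hub wire at $z_i$, then \eqref{e:twowires} holds for $q=z_i$. This case includes all probe vertices. It remains to consider a target in an attachment wire $(x,y)$. Let $s\in Q$ be the root of a probe exposing $y$. If $x$ lies in that probe, then $x=s$, and \eqref{e:twowires} holds for $q=s$. Otherwise, choose $i$ such that $x$ is outside the probe of $z_i$. Every path from $z_i$ or $s$ to $t$ passes through $x$ or $y$. If
\[
W+d(x,t)<d(z_i,y)+d(y,t),
\]
then all shortest paths from $z_i$ to $t$ pass through $x$, so \eqref{e:twowires} holds for $q=z_i$. If not, then
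\[
d(s,y)+d(y,t)\;<\;d(z_i,y)+d(y,t)\;\le\; W+d(x,t)\;\le\; d(s,x)+d(x,t).
\]
Here, the first inequality holds because $y$ is exposed, and the last by Lemma~\ref{l:distances}(b). So all shortest paths from $s$ to $t$ pass through $y$, and \eqref{e:twowires} holds for $q=s$.
\end{proof}

\section{A Lower Bound for Unit and Polynomial Costs}\label{s:unit}

\subsection{The Construction}

Fix a set system $(U,\FF)$ and an integer $m\ge1$. Let $T$ be the complete binary tree of depth $m$, whose vertices are the binary strings of length at most $m$. Every probe consists of a root whose only child is the top vertex of a copy of $T$. Besides the two plain probes, there is a probe $P_S$ for each $S\in\FF$.

The sites are the pairs $y=(u,\omega)\in U\times\{0,1\}^m$, and each has one attachment per probe. In a probe $P_S$ with $u\in S$, it is at the root, with offset $m$. In every other probe, it is at the leaf $\omega$, with offset $0$. Since $g_y(z_i)=m+1$, the probe $P_S$ exposes exactly the sites with $u\in S$. All values $g_y(x)$ are at most $2m+1$, so we may take $W=2m+2$ and $R=4W$. The resulting graph $G$ satisfies
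\begin{equation}\label{e:size}
2^m\le n\le O\bigl(m^3\cdot 2^m\cdot|U|\cdot(|\FF|+2)\bigr).
\end{equation}

For distinct sites $y=(u,\omega)$ and $y'=(u',\omega')$, we have
\begin{equation}\label{e:sites}
d(y,y')=2W+d_T(\omega,\omega'),
\end{equation}
and this distance is attained through the probe of $z_1$. Indeed, the right-hand side is at most $2W+2m<3W$, so only paths with two long edges can compete. Such a path runs through a single probe. If that probe exposes $y$ or $y'$, the path has length at least $2W+2m$. Otherwise, it has length at least $2W+d_T(\omega,\omega')$.

\subsection{The Two Cost Bounds}

To handle algorithms that compute their queries on the fly, we use an efficient adversary that can be run without knowing $\cov(U,\FF)$.

\begin{proposition}\label{p:unit}
Let $h$ be non-decreasing.
\begin{enumerate}[(a)]
\item If $\cov(U,\FF)\le k$, then $\OPT\le5(k+2)\,h(3R)$.
\item There is a polynomial-time adversary that plays for at most $m$ rounds, and either \emph{fails} or names a feasible target for which the queries so far cost at least $m\,h(R)$. If $\cov(U,\FF)>m$, it never fails.
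\end{enumerate}
\end{proposition}

\begin{proof}
For (a), run $\Follow$ from $z_1$, from $z_2$, and from the roots of the probes of a cover. The bound follows from Lemma~\ref{l:follow}(b) and Lemma~\ref{l:distances}(d).

For (b), the adversary maintains a set $U'\subseteq U$ and a string $\pi$, initially $U$ and the empty string. A site $(u,\omega)$ is \emph{live} if $u\in U'$ and $\pi$ is a prefix of $\omega$. The adversary will keep $t_y$ feasible for all live $y$.

Define the \emph{anchors} of a query $q$ to be $q$ itself if $q$ is a vertex of $H$, and the two ends of its wire otherwise. Label each non-root probe vertex with its string. For each site $y=(u,\omega)$, label both $y$ and $t_y$ with $\omega$. Inspecting the three kinds of long edges shows that the anchors of $q$ meet at most one probe $P_S$, and carry at most one distinct label $\sigma$.

On a query $q$, the adversary removes the elements of $S$ from $U'$, if there is such an $S$. It then appends one bit to $\pi$, chosen so that the new $\pi$ is not a prefix of $\sigma$, if there is such a $\sigma$. It fails if $U'$ has become empty.

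Otherwise, we claim that for each anchor $v$, the distance $d(v,t_y)$ is the same for all live $y$, and some answer at $v$ is valid for all these $t_y$. If $v$ is a probe vertex, then its probe exposes no live site, and $v$ is outside the subtree rooted at $\pi$. By Lemma~\ref{l:distances}(a), each live $y$ is reached by a shortest path that walks within the probe from $v$ to $\pi$ and then descends to a leaf. This proves the claim for $v$. If $v$ is $y'$ or $t_{y'}$ for a site $y'$, then its label does not extend $\pi$, and the same argument applies by \eqref{e:sites}, using the probe of $z_1$.

If $q$ is a vertex of $H$, the claim provides the answer. If not, all paths from $q$ to a live $t_y$ pass through an anchor. By the claim, a single anchor $v$ minimizes $d(q,v)+d(v,t_y)$ for all live $y$. The adversary returns the first edge of a shortest path to $v$.

After $m$ rounds, the adversary names $t_y$ for a live $y$. No query was in the tail of $y$, since $y$ would then not be live. So each query cost at least $h(R)$. At most $m$ sets are removed from $U'$, so the adversary cannot fail if $\cov(U,\FF)>m$.
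\end{proof}

\subsection{Proofs of Theorems~\ref{t:unit} and~\ref{t:doubling}}\label{ss:simulation}

We may assume $c\ge1$ and $\epsilon<1$. Let $\delta=\epsilon/3$, and consider set systems with $|U|,|\FF|\le2^{\delta m}$. By \eqref{e:size}, for all large $m$,
\[
(1-\epsilon)\log n\le m\le\log n .
\]
Building $G$ and playing $m$ rounds against an $O(n^c)$-time algorithm takes time $O(2^{c'm})$, where $c'$ depends only on $c$. Let $k$ be the constant of Lemma~\ref{l:cover} for $c'$ and $\delta$, and let $K=5(k+2)$. Instances with bounded $m$ can be solved by brute force, so we ignore them.

For unit costs, Proposition~\ref{p:unit} shows that $\cov(U,\FF)\le k$ implies $\OPT\le K$, while $\cov(U,\FF)>m$ implies $\OPT\ge m\ge(1-\epsilon)\log n$. This proves the second part of Theorem~\ref{t:unit}.

For the first part, suppose that $\ALG$ makes fewer than $(1-\epsilon)\log n$ queries on all but finitely many graphs with $\OPT\le K$. Play $\ALG$ against the adversary. If $\cov(U,\FF)>m$, the adversary does not fail. If $\cov(U,\FF)\le k$, it must fail, as otherwise $\ALG$ would have made $m$ incorrect queries. The simulation thus distinguishes the two cases, contradicting Lemma~\ref{l:cover}. This proves Theorem~\ref{t:unit}.

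Now let $h$ be doubling. All distances are at most $2\rad(G)$, so by \eqref{e:radius} the median algorithm costs at most $\log n\cdot h(2\rad(G))\le\Lambda\log n\cdot\OPT$. Conversely, let $\ALG$ be an $o(\log n)$-approximation with running time $O(n^c)$, and choose $k$ and $K$ as above, with $\epsilon=1/2$. If $\cov(U,\FF)\le k$, then $\OPT\le K\Lambda^2h(R)$. Since $\log n=O(m)$, the cost of $\ALG$ is then less than $m\,h(R)$ for large $m$, so the adversary must fail. The same simulation again contradicts Lemma~\ref{l:cover}. This proves Theorem~\ref{t:doubling}.

\section{A Lower Bound for Arbitrary Monotone Costs}\label{s:general}

Every graph can be searched with $\log n$ incorrect queries, so a gap of $\log^2 n$ has to come from queries that are too expensive to make. We choose a distance $r$ at which $h^*$ jumps. The algorithm then cannot afford to query a vertex while some feasible target is farther than $r$ from it. We use this in two ways.
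\begin{enumerate}
\item Probes are paths, with $m$ successive \emph{barriers} along them. Passing each barrier takes more than $m$ queries.
\item The probe of each set is \emph{locked}, and unlocking it requires a set cover of its own. Covering $U$ with unlocked probes thus takes about $\cov(U,\FF)^2$ queries.
\end{enumerate}

\subsection{The Construction}

Fix $m\ge1$ and a set system with $|U|,|\FF|\le2^m$. Let $a_j=4m\cdot5^j$ for $0\le j\le m$, and let $L=a_m$. Every probe is a path with \emph{positions} $0,\dots,L$, rooted at position 0. The set $\Omega$ of \emph{types} consists of
\begin{itemize}
\item the \emph{barriers} $(j,A)$, where $0\le j\le m$ and $A\subseteq\ZZ_{4m}$ has size $m$;
\item for each $S\in\FF$, the \emph{locks} $(S,u')$ of $S$, where $u'\in U$.
\end{itemize}
Each type $\omega$ has a \emph{profile} $\gamma_\omega\colon\{0,\dots,L\}\to\{0,\dots,2L\}$, defined by $\gamma_\omega(0)=L$ and
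\[
\gamma_\omega(i+1)-\gamma_\omega(i)=
\begin{cases}
+1&\text{if $\omega$ is a barrier $(j,A)$ with $i\ge a_j$ and $(i\bmod 4m)\notin A$,}\\
-1&\text{otherwise.}
\end{cases}
\]
In the first case, we say that $\omega$ \emph{rises} at $i$. For a barrier $(j,A)$, at most $(i-a_j)/4+m$ of the steps from $a_j$ to $i\ge a_j$ go down. Hence, for $j<m$ and $i\ge a_{j+1}=5a_j$,
\begin{equation}\label{e:barrier}
\gamma_{(j,A)}(i)\;\ge\; L-a_j+\frac{i-a_j}{2}-2m\;\ge\; L+a_j-2m\;>\;L .
\end{equation}

The sites are the triples $y=(u,\omega,b)\in U\times\Omega\times B$, where $B=\{0,\dots,m^2\}$. Besides the two plain probes, there is a probe $P_S$ for each $S\in\FF$, and a \emph{key probe} $P_{S,S'}$ for each $S,S'\in\FF$. The attachments of $y$ in a probe are given by the first of the following rules that applies.
\begin{enumerate}[(R1)]
\item In $P_S$, if $\omega$ is a lock of $S$: at the root only, with offset $L+1$.
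\item In $P_S$, if $u\in S$: at the root only, with offset $0$.
\item In $P_{S,S'}$, if $\omega=(S,u')$ with $u'\in S'$: at the root only, with offset $0$.
\item Otherwise: at every local minimum $i$ of $\gamma_\omega$ (possibly an endpoint), with offset $\gamma_\omega(i)$.
\end{enumerate}
Under (R4), condition \eqref{e:irredundant} holds because the first step away from a local minimum goes up. Moreover, $g_y(i)=\gamma_\omega(i)$ at every position, because the profile changes by one per step, and one can walk downhill from $i$ to a local minimum. In particular, $g_y(z_1)=g_y(z_2)=L$, so a probe exposes $y$ whenever (R2) or (R3) is used.

All values of $g_y$ are at most $2L+1$. Let $W=2L+2$, let $r$ be the smallest power of two with $r\ge5W+L$, and let $R=r-W-L$. Then $R\ge4W$ and $R>r/2$. The resulting graph $G$ has $n=2^{\Theta(m)}$ vertices and can be built in time $2^{O(m)}$, with absolute constants in both exponents. By Lemma~\ref{l:distances}(a), every probe vertex $x$ satisfies
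\begin{equation}\label{e:safe}
d(x,t_y)=r+g_y(x)-L .
\end{equation}
Finally, $h^*$ equals $h^*(r)$ on $(r/2,r]$. Beyond $r$, it is at least $(1+\log r)^2h^*(r)\ge m^2h^*(r)$.

\subsection{A Cheap Search from a Small Cover}

\begin{proposition}\label{p:yes}
If $\cov(U,\FF)\le k$, then $\OPT\le5(k^2+k+2)\,h^*(r)$.
\end{proposition}

\begin{proof}
Let $\CC$ be a cover of size at most $k$. In a first stage, run $\Follow$ from $z_1$, from $z_2$, and from the roots of $P_{S,S'}$ for all $S,S'\in\CC$. In a second stage, run it from the roots of $P_S$ for all $S\in\CC$.

Consider a site $(u,\omega,b)$. If $\omega$ is a lock $(S,u')$ with $S\in\CC$, then the site is exposed by $P_{S,S'}$ for any $S'\in\CC$ containing $u'$. Otherwise, it is exposed by $P_S$ for any $S\in\CC$ containing $u$. By Lemma~\ref{l:follow}(b), the target is found.

It remains to check that each root $q$ we use has $d(q,t)\le r$, since then all queries are within distance $r$ of $t$. For targets outside the tails, this follows from Lemma~\ref{l:distances}(d). For a target in the tail of $y$, it suffices that $g_y(q)\le L$. This holds unless $q$ is the root of $P_S$ for some $S\in\CC$ and the type of $y$ is a lock of $S$. But then, by Lemma~\ref{l:follow}(a), the search has already ended in the first stage.
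\end{proof}

\subsection{The Adversary}

\begin{proposition}\label{p:no}
There is a polynomial-time adversary that plays for at most $m^2$ rounds, and either fails or names a feasible target for which the queries so far cost at least $m^2h^*(r)$. If $\cov(U,\FF)>m$, it never fails.
\end{proposition}

\begin{proof}
The adversary maintains a product set $U'\times\Omega'\times B'$ of \emph{live} sites, initially all sites. It keeps $t_y$ feasible for all live $y$, and fails as soon as no site is live. It handles a query $q$ as follows.
\begin{enumerate}
\item If $q$ is not a probe vertex and lies in a wire that has a site $y_0$ as an end, remove the third coordinate of $y_0$ from $B'$.
\item If $d(q,t_y)>r$ for some live $y$, name $t_y$ and stop.
\item If $q$ is not a probe vertex, return an answer that is valid for $t_y$ for all live $y$.
\item If $q$ is position $i$ of a probe $P$, fail if $i=L$. Otherwise, remove from $\Omega'$ the barriers that rise at $i$. If $P=P_S$, also remove the elements of $S$ from $U'$. If $P=P_{S,S'}$, also remove from $\Omega'$ the locks $(S,u')$ with $u'\in S'$. Return the edge to position $i+1$.
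\end{enumerate}

\emph{The answers are valid.} In Step 3, there is a live site, and every live $y$ has $d(q,t_y)\le r$. Suppose first that Step 1 applied. Then $y_0$ is not live, so a path through $y_0$ to a live $t_y$ has length at least $2W+R>r$. Hence $q$ lies in an attachment wire $(x,y_0)$, and all shortest paths from $q$ to a live $t_y$ pass through $x$. If Step 1 did not apply, then $q$ lies in a hub wire $(z_i,x)$ and is not one of its ends. Since $d(z_i,t_y)=r$, all these shortest paths again pass through $x$. In both cases, the first edge of a shortest path to $x$ is the required answer.

In Step 4 with $P=P_S$, no lock of $S$ is in $\Omega'$. Otherwise, (R1) and \eqref{e:safe} would have stopped the game in Step 2. For any $P$, the removals eliminate all sites attached to $P$ by (R2) or (R3). So every site that remains live is attached to $P$ by (R4), and its profile goes down from $i$ to $i+1$. By \eqref{e:safe}, the answer is valid.

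\emph{The cost is large.} If the game stops in Step 2, the last query alone costs at least $m^2h^*(r)$. If $m^2$ rounds are completed, the adversary names $t_y$ for a live $y$. By Step 1, no query was in the tail of $y$. So each query was at distance at least $R>r/2$ from $t_y$, and cost at least $h^*(r)$.

\emph{There is no failure if $\cov(U,\FF)>m$.} Each round removes at most one element of $B'$, so $B'$ stays non-empty. The barriers $(m,A)$ never rise, so $\Omega'$ stays non-empty.

If a query in $P_S$ reaches Step 4, then all locks of $S$ have been removed. The sets $S'$ for which $P_{S,S'}$ has been queried then cover $U$, so more than $m$ queries were made in key probes with first index $S$. Within $m^2$ rounds, this can happen for fewer than $m$ sets $S$. These do not cover $U$, so $U'$ stays non-empty.

It remains to exclude $i=L$ in Step 4. Fix $j<m$, and consider the first query that reaches Step 4 with a position $i\ge a_{j+1}$. Suppose that at most $m$ earlier queries had positions in $[a_j,a_{j+1})$. Their residues modulo $4m$ lie in some set $A$ of size $m$, so the barrier $(j,A)$ is still in $\Omega'$. By \eqref{e:barrier} and \eqref{e:safe}, the game would have stopped in Step 2, a contradiction. A query reaching Step 4 with $i=L$ must therefore be preceded by more than $m$ queries in each of the $m$ disjoint ranges $[a_j,a_{j+1})$. This is impossible within $m^2$ rounds.
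\end{proof}

\subsection{Putting it Together}

Suppose that $\ALG$ is an $o(\log^2n)$-approximation for $h^*$ with running time $O(n^c)$. Building $G$ and playing $\ALG$ against the adversary takes time $O(2^{c'm})$, where $c'$ depends only on $c$. Let $k$ be the constant of Lemma~\ref{l:cover} for $c'$ and $\delta=1$.

If $\cov(U,\FF)>m$, the adversary does not fail. If $\cov(U,\FF)\le k$, then by Proposition~\ref{p:yes} and $\log n=\Theta(m)$, the cost of $\ALG$ is $o(m^2)\cdot h^*(r)$. By Proposition~\ref{p:no}, the adversary must then fail once $m$ is large. The simulation distinguishes the two cases, contradicting Lemma~\ref{l:cover}. This proves Theorem~\ref{t:general}.

\begin{remark}
The query bound $O(\log^2 n)$ of Theorem~\ref{t:algorithm} is tight unconditionally. Apply the construction to a set system with no cover, and let $q_0=z_1$. Every $t_y$ is at distance exactly $r$ from $q_0$. An algorithm that guarantees $d(q,t)\le d(q_0,t)$ for all its queries thus never triggers Step 2. It makes at least $m^2=\Omega(\log^2n)$ queries, regardless of its running time.
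\end{remark}

\section{Conclusion}\label{s:conclusion}

Under the Clique Hypothesis, the best polynomial-time approximation ratio for search in unweighted graphs is $\Theta(\log n)$ for unit and polynomial costs, and $\Theta(\log^2n)$ for arbitrary monotone costs. In both cases, it is attained by an algorithm that never looks at the cost function.

Several questions remain. For edge lengths that are not polynomially bounded, we do not know whether the factor $\log D$ in the approximation ratio is necessary. We also have not determined the ratio for every individual cost function, such as $h(x)=2^x$. Our hard instances have large degrees and are far from planar, so better ratios may be possible on restricted classes of graphs. Finally, the algorithm of Section~\ref{s:algorithm} relies on correct answers to keep its queries close to the target, and the combination of distance-dependent costs with erroneous answers, suggested in \cite{LK}, is not addressed here.

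\begin{thebibliography}{99}

\bibitem{CHKX} J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.}, 72(8), 2006.

\bibitem{DMS} A.~Deligkas, G.~B. Mertzios, and P.~G. Spirakis. Binary search in graphs revisited. arXiv:1702.08899, 2017.

\bibitem{DKUZ} D.~Dereniowski, A.~Kosowski, P.~Uzna\'nski, and M.~Zou. Approximation strategies for generalized binary search in weighted trees. In \emph{ICALP}, 2017.

\bibitem{DLU} D.~Dereniowski, A.~{\L}ukasiewicz, and P.~Uzna\'nski. An efficient noisy binary search in graphs via median approximation. arXiv:2005.00144, 2020.

\bibitem{DTUW} D.~Dereniowski, S.~Tiegel, P.~Uzna\'nski, and D.~Wolleb-Graf. A framework for searching in graphs in the presence of errors. arXiv:1804.02075, 2018.

\bibitem{EK} E.~Emamjomeh-Zadeh and D.~Kempe. A general framework for robust interactive learning. In \emph{NIPS}, 2017.

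\bibitem{EKS} E.~Emamjomeh-Zadeh, D.~Kempe, and V.~Singhal. Deterministic and probabilistic binary search in graphs. In \emph{STOC}, 2016.

\bibitem{GR} V.~Guruswami and X.~Ren. Almost optimal FPT inapproximability for $k$-SetCover. arXiv:2609.19685, 2026.

\bibitem{HH} R.~H\"aggkvist and P.~Hell. Universality of $A$-mote graphs. \emph{European J. Combin.}, 14(1), 1993.

\bibitem{KLM} Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi. On the parameterized complexity of approximating dominating set. \emph{J. ACM}, 66(5), 2019.

\bibitem{LN} E.~S. Laber and L.~T. Nogueira. On the hardness of the minimum height decision tree problem. \emph{Discrete Appl. Math.}, 144, 2004.

\bibitem{LK} C.~Leng and D.~Kempe. Binary search with distance-dependent costs. arXiv:2303.06488, 2023.

\bibitem{Lin18} B.~Lin. The parameterized complexity of the $k$-biclique problem. \emph{J. ACM}, 65(5), 2018.

\bibitem{Lin19} B.~Lin. A simple gap-producing reduction for the parameterized set cover problem. In \emph{ICALP}, 2019.

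\bibitem{LZ} B.~Lin and X.~Zheng. Near-logarithmic inapproximability of parameterized set cover. arXiv:2609.19623, 2026.

\bibitem{OP} K.~Onak and P.~Parys. Generalization of binary search: searching in trees and forest-like partial orders. In \emph{FOCS}, 2006.

\bibitem{PST} S.~A. Plotkin, D.~B. Shmoys, and \'E.~Tardos. Fast approximation algorithms for fractional packing and covering problems. \emph{Math. Oper. Res.}, 20(2), 1995.

\bibitem{Sch} A.~A. Sch\"affer. Optimal node ranking of trees in linear time. \emph{Inform. Process. Lett.}, 33(2), 1989.

\bibitem{Szy} M.~Szyfelbein. Average case graph searching in non-uniform cost models. arXiv:2603.17916, 2026.

\bibitem{SD} M.~Szyfelbein and D.~Dereniowski. Precedence-constrained decision trees and coverings. arXiv:2602.21312, 2026.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{l:cover}}\label{s:cover}

As in the reduction of Guruswami and Ren \cite{GR}, each element of the universe is a certificate that some part of the input contains no solution. To keep the certificates short, we first thin out the input at random, so that all its small subgraphs are sparse. This step is in the spirit of Lin's threshold graphs \cite{Lin18}. The certificates themselves resemble the local labels used by H\"aggkvist and Hell \cite{HH} for graphs of bounded degree.

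Fix $\kappa\ge3$, and let $\Delta=12\kappa^2$. Let $\Gamma$ be an instance of $\kappa$-Clique on $N$ vertices, where $N$ is large in terms of $\kappa$ and $\delta$.

\subsection*{Sparsification}
Let $p=2^{-\lceil(\log N)/\kappa^2\rceil}$. Let $\Gamma'$ be the disjoint union of $N$ copies of $\Gamma$, with each edge retained independently with probability $p$. If $\Gamma$ has no $\kappa$-clique, neither does $\Gamma'$. A given $\kappa$-clique survives in each copy with probability $\Omega(N^{-1/2})$, and so in some copy with probability $1-o(1)$.

For $1\le v\le N^{1/(4\kappa^2)}$, the probability that some copy has $v$ vertices spanning at least $\Delta v/2$ edges is at most
\[
N\cdot N^v\cdot(v^2p)^{6\kappa^2v}\le N^{1-2v}.
\]
Thus, with probability $1-o(1)$, every non-empty subgraph of $\Gamma'$ on at most $N^{1/(4\kappa^2)}$ vertices has a vertex of degree less than $\Delta$. Assume that this holds.

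\subsection*{The set system}
A \emph{labeling} gives each edge of $\Gamma'$ an orientation and a \emph{port} in $\{1,\dots,\Delta\}$. It also gives each vertex $x$ a simple graph $J_x$ on $\{1,\dots,\Delta\}$ that has no $(\kappa-1)$-clique. A triangle of $\Gamma'$ \emph{accepts} the labeling if it has a vertex $x$ such that both of its edges at $x$ point away from $x$, and their ports are adjacent in $J_x$.

Let $U_0$ consist of $N^2$ independent uniformly random labelings. For each triangle of $\Gamma'$, let $\FF_0$ contain the set of labelings in $U_0$ that it does not accept. Then $|\FF_0|\le N^4$.

\subsection*{Completeness}
Suppose that $\Gamma'$ has a $\kappa$-clique all of whose triangles accept some labeling. The orientation of the clique has no directed triangle, so it is transitive and has a source $x$. The ports of the $\kappa-1$ clique edges at $x$ are then pairwise adjacent in $J_x$, which is impossible. Hence the triangles of any $\kappa$-clique give a cover, and $\cov(U_0,\FF_0)\le\binom\kappa3$.

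\subsection*{Soundness}
Suppose that $\Gamma'$ has no $\kappa$-clique, and let $j=\lfloor(\log N)/(6\Delta^2)\rfloor$. Fix at most $j$ triangles. Their union $\Gamma''$ has at most $3j\le N^{1/(4\kappa^2)}$ vertices and at most $3j$ edges. By repeatedly deleting a vertex of degree less than $\Delta$, we obtain an acyclic orientation of $\Gamma''$ with all out-degrees less than $\Delta$. Give the out-edges of each vertex $x$ distinct ports, and join two ports in $J_x$ exactly when they lead to vertices that are adjacent in $\Gamma''$. A $(\kappa-1)$-clique in $J_x$ would give a $\kappa$-clique in $\Gamma''$, so these labels are permitted.

All the chosen triangles accept every labeling that agrees with these labels on $\Gamma''$. Each vertex and each edge has at most $2^{\Delta^2}$ possible labels. So a random labeling agrees with probability at least $2^{-6\Delta^2j}\ge1/N$, and the chosen triangles give a cover of $U_0$ with probability at most $(1-1/N)^{N^2}\le e^{-N}$. There are $2^{O(\log^2N)}$ ways to choose the triangles. With probability $1-o(1)$, we therefore have
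\[
\cov(U_0,\FF_0)\ge j+1>\frac{\log N}{6\Delta^2}.
\]

\subsection*{Parameters}
Let $(U,\FF)$ be the disjoint union of $M=\lceil36\Delta^2/\delta\rceil$ copies of $(U_0,\FF_0)$; this multiplies the cover number by $M$. Let $m=\lceil(5/\delta)\log N\rceil$ and $k=M\binom\kappa3$. For large $N$, we have $m\ge k$ and $|U|,|\FF|\le N^5\le2^{\delta m}$. With probability $1-o(1)$, the cover number is at most $k$ if $\Gamma$ has a $\kappa$-clique, and exceeds $(6/\delta)\log N\ge m$ otherwise.

For fixed $\kappa$ and $\delta$, the reduction takes time $O(N^{c_0})$, where $c_0$ is an absolute constant. An $O(2^{cm})$-time algorithm for the problem in Lemma~\ref{l:cover} would thus give a bounded-error algorithm for $\kappa$-Clique with running time $O(N^{c_0}+N^{5c/\delta})$. The exponent does not depend on $\kappa$, so the Clique Hypothesis provides a $\kappa$ for which this is impossible. The corresponding $k$ proves the lemma. \qed

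\end{document}
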